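# A Clipped-Mean Typical Medium Cluster Approximation for Anderson Localization in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a typical medium extension of the dynamical cluster approximation whose main properties can be proved on every cubic cluster, including a single site. The local density of states is averaged arithmetically up to $\kappa$ times its typical value, and with a fractional power $s$ beyond that. The metallic solution is unique. The mobility edge is re-entrant and follows the accepted weak-disorder law with no finite-size error at order $W^2$. The typical density of states vanishes with the non-mean-field exponent $\beta=1/(1-2s)$. In contrast, we show that the existing typical medium dynamical cluster approximation cannot have $\beta>1$ at a transversal threshold on any finite cluster. With $\kappa=2$, and with $s=1/5$ taken from the known value of $\beta$, a single site gives $W_c=2.05$, compared with the numerical value $2.07$.

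*Introduction.*— Anderson localization [1] leaves no signature in the average density of states (DOS). It is therefore missed by the coherent potential approximation (CPA) and by its cluster extension, the dynamical cluster approximation (DCA) [2]. Typical medium theory (TMT) [3] obtains a transition by building the medium from the geometric mean of the local DOS, called the typical DOS (TDOS).

On the cubic lattice TMT has three defects. It gives the critical disorder $W_c=1.66$ instead of $2.07$, in units $4t=1$. It gives the exponent $\beta=1$ instead of $1.67$ [4]. It also misses the re-entrance of the mobility edge, which first moves out of the clean band and then returns [5].

Ekuma *et al.* [6] addressed these defects with the typical medium DCA (TMDCA). On clusters of up to 92 sites they found re-entrance, $W_c\approx2.10$ and a fitted $\beta>1.40$. Later fits were reported to agree with the numerical exponent [7], and more tightly converged calculations moved $W_c$ to about $2.25$ [8]. A real-space version also needs more than one site for re-entrance [9]. These cluster results are numerical. The analytical solutions known to us concern a single site [3,10,11], where the band-center exponent is $1$, or $1/2$ for disorder with a pseudogap [10].

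Here we change the averaging rule and the way the medium is closed. On every cubic cluster the resulting scheme

(i) has at most one metallic solution, and an explicit equation for the mobility edge;

(ii) coincides with the DCA below a nonzero disorder strength;

(iii) is re-entrant, with the correct $W^2$ coefficient of the edge;

(iv) has a critical exponent $\beta=1/(1-2s)>1$;

(v) is insulating at all frequencies for large $W$; and

(vi) is translationally invariant and yields causal Green functions that obey the DCA sum rules.

Several ingredients have precedents. Souza, Maionchi and Herrmann [12] used power means of the local DOS in single-site calculations. Means that reduce the weight of outliers are standard in robust statistics [13]. A CPA medium underlies the localization criterion of Economou and Cohen [14]. It also enters Kroha's parameter-free two-particle theory [15], which reproduces re-entrance but has no single-particle order parameter. To our knowledge the scheme below, and the theorems about it, are new.

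*Method.*— The Hamiltonian is

$$H=-t\sum_{\langle ij\rangle}(c_i^\dagger c_j+\mathrm{h.c.})+\sum_iV_in_i ,$$

with independent $V_i$ uniform on $[-W,W]$. Brackets denote the disorder average. The cluster has $N=L^3$ sites, $L\ge1$, and the Brillouin zone is divided into cubic cells labeled by $K$. Cell $K$ has mean energy $\bar\epsilon_K$, energy variance $\sigma_K^2$ and bare Green function $g_K(z)$. The bare local Green function is $g=N^{-1}\sum_Kg_K$.

The first step is the ordinary DCA:

$$\big\langle(\mathcal G^{-1}-V)^{-1}\big\rangle_{KK}=g_K(z-\Sigma_K)\equiv G_K,\qquad \mathcal G_K^{-1}=G_K^{-1}+\Sigma_K=z-\bar\epsilon_K-\Gamma_K .$$

We use its causal solution, which is analytic for $\mathrm{Im}\,z>0$, has $\mathrm{Im}\,\Sigma_K\le0$, and has $\Sigma_K\to0$ at infinity. Real-frequency quantities are its boundary values. We write

$$A_K=\omega-\bar\epsilon_K-\mathrm{Re}\,\Gamma_K,\qquad\Delta_K=-\mathrm{Im}\,\Gamma_K,\qquad\rho_K=-\mathrm{Im}\,G_K/\pi ,$$

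and $\rho=N^{-1}\sum_K\rho_K$. In the site basis, $A$ and $\Delta$ are real symmetric matrices.

The second step introduces one order parameter $Z(\omega)$, interpreted as the extended fraction of the medium. Only this fraction lets an electron escape from the cluster, while the whole medium shifts its levels. We therefore set

$$G(Z)=(A-V+iZ\Delta)^{-1},\qquad\rho_i(Z)=-\frac1\pi\mathrm{Im}\,G_{ii}(Z).$$

The clipped mean $M[y]$ of a nonnegative random variable $y$ is defined by

$$\big\langle\phi(y/M)\big\rangle=1,\qquad\phi(x)=\min\{x,\ \kappa^{1-s}x^s\},\tag{1}$$

where $\kappa>1$ and $0<s<1/2$. It equals the arithmetic mean if $y$ never exceeds $\kappa\langle y\rangle$. Larger values, which come from sharp resonances, are discounted. Self-consistency requires the typical local DOS to be the fraction $Z$ of the average one:

$$M[\rho_i(Z)]=Z\rho .\tag{2}$$

For $Z>0$ this is equivalent to

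$$F(Z)\equiv\big\langle\phi(x_i(Z))\big\rangle=1,\qquad x_i(Z)=\frac{[G(Z)^\dagger\Delta\,G(Z)]_{ii}}{\pi\rho}.\tag{3}$$

We set $Z=0$ if Eq. (3) has no positive root or if $\rho=0$. The TDOS retains its usual definition, $\rho_{typ}=\exp\langle\ln\rho_i(Z)\rangle$.

We show below that $0\le Z\le1$. The spectra $Z\rho_K$ and $(1-Z)\rho_K$ are thus nonnegative, and they define two causal Green functions whose sum is $G_K$. The auxiliary bath $\mathrm{Re}\,\Gamma-iZ\Delta$ is dissipative at each frequency, but it is not a Kramers–Kronig pair. This is intentional, since it keeps the level shifts due to localized states.

The clipped mean is also a valid order parameter for the infinite lattice. There Wegner's bound $\langle\rho_i(\omega+i\eta)\rangle\le1/2W$ [16] makes $\phi(\rho_i/m)$ uniformly integrable for each $m>0$. For almost every $\omega$ we may therefore take $\eta\to0$ inside $M$. The limit is positive exactly when $\rho_i(\omega+i0)>0$ with positive probability, that is, on the absolutely continuous spectrum.

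*Results and Discussion.*— The three theorems below hold for every $L$, $\kappa$ and $s$. Their proofs are in the Supplementary Notes.

**Theorem 1.** *Suppose $\rho(\omega)>0$. Then $F$ is finite, continuous and strictly decreasing on $[0,\infty)$, and $F(1)\le1$. Equation (3) has a positive root if and only if*

$$\Lambda(\omega,W)\equiv\Big\langle\phi\Big(\frac{[(A-V)^{-1}\Delta(A-V)^{-1}]_{ii}}{\pi\rho}\Big)\Big\rangle>1 .$$

*The root is unique and lies in $(0,1]$.*

Once the DCA is solved, the phase diagram follows from one disorder average per frequency. The order parameter follows by bisection, with no Hilbert transform and no special treatment of poles.

To state the next result, let $G_W=|g(6t)|\approx0.2527/t$ be Watson's integral.

**Theorem 2.** *For sufficiently small $W>0$, $Z=1$ wherever $\rho>0$. The outermost extended states then lie at*

$$|\omega_c|=6t+\tfrac13G_WW^2+O(W^3).\tag{4}$$

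*For sufficiently large $W$, $Z=0$ at every frequency.*

The extended region thus grows beyond the clean band and later disappears. This is re-entrance, and it occurs already for $N=1$.

Equation (4) is the accepted weak-disorder law for the mobility edge of the Anderson model [17]. Its localized side is a theorem of Elgart [18]: for every $\varepsilon>0$ and sufficiently small $W$, the spectrum is pure point for $|\omega|\ge6t+G_WW^2/3+O(W^{4-\varepsilon})$.

**Theorem 3.** *Consider a point $(\omega_c,W_c)$ with $\Lambda=1$, at which the DCA solution is continuous, $\rho>0$ and $\min_K|A_K|<W_c$. As this point is approached from the side $\Lambda>1$,*

$$Z=\Big(\frac{\Lambda-1}{B}\Big)^{\beta}[1+o(1)],\qquad\beta=\frac1{1-2s},$$

*and $\rho_{typ}/Z$ tends to a positive finite limit. The amplitude is positive and equals*

$$B=\frac{c_s\,\kappa^{1-s}}{(\pi\rho)^s}\Big\langle\sum_n\delta(e_n)\,|\psi_n(i)|^{2s}\,(\psi_n^T\Delta\psi_n)^{1-s}\Big\rangle .\tag{5}$$

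*Here $(e_n,\psi_n)$ are the eigenpairs of $A-V$, and $c_s=\int_{-\infty}^\infty[\,|w|^{-2s}-(1+w^2)^{-s}]\,dw$.*

The condition on $A_K$ ensures that the closed cluster has levels at the frequency considered. At every such point where $\Lambda$ crosses $1$ linearly, in $W$ or in $\omega$, the TDOS vanishes with the same exponent $\beta$. The choice $s=1/5$ gives $\beta=5/3$, which matches the numerical value $1.67$ [4].

For a single site at $\omega=0$ the threshold is explicit. With $y=W/\Delta$ and $u^2=y\arctan y$, it is the larger root of

$$u+u^{-1}=(1+\beta)\sqrt\kappa .\tag{6}$$

We take $\kappa=2$, so that deviations from $M$ of either sign are treated linearly up to the size of $M$ itself. Note IV shows that the crossing is linear and that

$$2.04<W_c<2.07 .$$

The threshold scales roughly as $\sqrt\kappa$, so the closeness of this agreement is partly fortuitous.

We now compare with the TMDCA. Its typical spectrum [6] is

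$$\rho_{typ}(K)=e^{\langle\ln\rho_i\rangle}\Big\langle\frac{\rho(K,V)}{N^{-1}\sum_i\rho_i}\Big\rangle ,\tag{7}$$

where $\rho(K,V)$ is the momentum-resolved cluster DOS of one configuration. The Hilbert transform $G_{typ}(K)$ of Eq. (7) replaces $G_K$ in the lattice self-consistency. Put $R=(\omega-\bar\epsilon-V)^{-1}$, and define for positive $\Delta$

$$\Phi_W(\Delta)_K=\sigma_K^2\,e^{\langle\ln(R\Delta R)_{ii}\rangle}\Big\langle\frac{(R\Delta R)_{KK}}{N^{-1}\mathrm{tr}\,R\Delta R}\Big\rangle,\qquad r(W)=\inf_{\Delta>0}\max_K\Big|\frac{\Phi_W(\Delta)_K}{\Delta_K}-1\Big| .$$

**Proposition 4.** *Fix $L$, $\omega$ and a compact range of $W>0$. Every TMDCA solution with nonzero TDOS at $\omega$ and sufficiently small $\lambda=\max_K|G_{typ}(K,\omega)|$ satisfies*

$$r(W)\le C\lambda\ln(1/\lambda).$$

A threshold at which $G_{typ}$ vanishes must therefore satisfy $r(W_c)=0$. For $N=1$ this gives $W_c=e\sqrt6\,t=1.665$, the TMT value.

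Call the threshold transversal if $r(W)\ge c\,|W-W_c|$ nearby. This is the generic case of a simple eigenvalue crossing $1$ linearly. Proposition 4 then forbids $\lambda=O(|W-W_c|^\beta)$ for any $\beta>1$. It also forbids a TDOS of that size at all frequencies, provided its Hölder constant in $\omega$ grows at most as a power of $|W-W_c|^{-1}$. In that case the Hilbert transform adds only a logarithm. At a transversal threshold, fitted exponents above $1$ [6,7] can thus only describe a crossover.

At weak disorder, second-order perturbation theory for the TMDCA (Note VI) gives

$$|\omega_c|\simeq6t+\tfrac13(G_W-D_L)W^2,\qquad D_L\sim\frac1{tL}.\tag{8}$$

The error $D_L$ arises because the geometric mean discards spectral weight even when fluctuations are small. It offers an explanation for the slow convergence of the edge observed in Ref. [6], and it is absent from Eq. (4).

| | $W_c$ | $\beta$ | $W^2$ coefficient of the edge |
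|---|---|---|---|
| Anderson model [4,17] | 2.07 | 1.67 | $G_W/3$ |
| TMT | 1.66 | 1 | $(G_W-D_1)/3$ |
| TMDCA, finite $L$ | 2.10 [6], 2.25 [8] | $\le1$ if transversal | $(G_W-D_L)/3$ |
| This work, $N=1$ | 2.05 | $5/3$, set by $s$ | $G_W/3$ |

*Conclusions.*— A clipped mean, combined with a medium that keeps the level shifts of localized states, gives a typical medium theory with a unique metallic solution. It is re-entrant, has the correct weak-disorder edge, and has an exponent above the mean-field value. These properties are proved for every cubic cluster. Enlarging a TMDCA cluster reduces its edge error only as $1/L$, and cannot raise its exponent above $1$ at a transversal threshold.

Three limitations remain. The theory realizes the known exponent through the choice of $s$, and does not predict it. The value of $W_c$ on a finite cluster depends on $\kappa$, although uniqueness, Eq. (4) and $\beta$ do not. Finally, we have neither proved convergence as $L\to\infty$ nor benchmarked the edge at intermediate disorder.

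## Supplementary Notes

Constants $C$ and $c$ may depend on $L$, $t$, $\kappa$ and $s$.

### I. Existence and Uniqueness

We first collect three facts.

**(a) Cell Green functions.** The Fourier transform of a cell DOS is a product of three one-dimensional oscillatory integrals. Each is $O(|\tau|^{-1/2})$ by van der Corput's lemma. Hence $g_K$ is bounded and Hölder continuous of order $1/2$ on the closed upper half-plane.

The cell DOS is positive inside the cell's energy interval, because each level set there contains regular points of the dispersion. Elsewhere on the real axis $g_K$ is real and nonzero. So $g_K$ has no zeros in the closed half-plane, and $|g_K|$ is small only at large argument. There the series in $1/\zeta$ can be inverted:

$$\Gamma_K=\zeta-\bar\epsilon_K-1/g_K(\zeta)=\sigma_K^2\,g_K+O(g_K^2).$$

This is a convergent series in $g_K$ with real coefficients, so

$$\Delta_K=\pi\sigma_K^2\rho_K\,[1+O(|g_K|)].\tag{9}$$

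**(b) If $\rho>0$, then $0<\Delta_K\le C\rho$ for every $K$.** With $\zeta=\omega-\Sigma_K$ we have

$$\Delta_K=\mathrm{Im}[1/g_K(\zeta)]-\mathrm{Im}\,\zeta\le\pi\rho_K/|g_K|^2 .$$

This gives the upper bound for bounded $\zeta$, and Eq. (9) gives it for large $\zeta$.

Next, $\rho_K>0$ implies $\Delta_K>0$. This is immediate for real $\zeta$, and follows from the strict Cauchy–Schwarz inequality for $\mathrm{Im}\,\zeta>0$. Thus some $\Delta_{K'}$ is positive. By Fatou's lemma, $\pi\rho_K\ge\Delta_{K'}\langle|G_{K'K}|^2\rangle$ for every $K$, where $G=G(1)$.

The element $G_{K'K}$ is a rational function of $V$. It is not identically zero, since $G\simeq-V^{-1}$ at large $V$. It is therefore nonzero almost everywhere, and all $\rho_K$ and $\Delta_K$ are positive.

**(c) Uniform shifts.** Write $V=V'+U\mathbb 1$ with $\sum_jV'_j=0$. The disorder measure is proportional to $dV'\,dU$, with

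$$U\in I(V')=[-W-\min_jV'_j,\ W-\max_jV'_j].$$

Let $Q$ be an $N\times N$ matrix with $\mathrm{Im}\,Q\ge0$. The set of real $U$ with $\|(Q-U)^{-1}\|>y$ has length at most $C/y$. This is elementary for Hermitian $Q$, and is the standard weak-$L^1$ resolvent bound in general [19]. Integrating over $V'$ gives

$$\mathrm{Prob}\big(\|(Q-V)^{-1}\|>y\big)\le C/(Wy).\tag{10}$$

*Proof of Theorem 1.* By (b), $\Delta$ is positive definite. Let $y_n$ and $b_n$ be the eigenvalues and orthonormal eigenvectors of $\Delta^{-1/2}(A-V)\Delta^{-1/2}$. Then

$$x_i(Z)=\frac1{\pi\rho}\sum_n\frac{|(\Delta^{-1/2}b_n)(i)|^2}{y_n^2+Z^2},$$

which is strictly decreasing in $Z$. Let $d=\min_n|e_n|$. Since $|y_n|\ge d/\|\Delta\|$,

$$x_i(0)\le\frac{\|\Delta\|}{\pi\rho\,d^2},\qquad0\le1-\frac{x_i(Z)}{x_i(0)}\le\min\Big\{1,\frac{\|\Delta\|^2Z^2}{d^2}\Big\}.\tag{11}$$

Using $\phi(x)\le\kappa^{1-s}x^s$, fact (b), Eq. (10) and $2s<1$, we obtain

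$$\Lambda=F(0)\le C\langle d^{-2s}\rangle\le C\,W^{-2s}.\tag{12}$$

So $F$ is finite, and it is continuous by dominated convergence. It is strictly decreasing because $\phi$ is strictly increasing. Finally, the DCA equation says that $\langle x_i(1)\rangle=1$. Since $\phi(x)\le x$, this gives $F(1)\le1$. ∎

### II. Re-entrance

*Proof of Theorem 2.* The constant in Eq. (12) is independent of $\omega$ and $W$. This proves the statement for large $W$.

*Small self-energy.* Let $m=\sup_{K,\zeta}|g_K(\zeta)|$ and $v=W^2/3$. If $\max_K|\Sigma_K|\le1/2m$, then $|\mathcal G_K|=|G_K/(1+G_K\Sigma_K)|\le2m$. With $T=V(1-\mathcal GV)^{-1}$, the cluster equation reads

$$\Sigma_K=\frac{\langle T\rangle_{KK}}{1+\mathcal G_K\langle T\rangle_{KK}}=v\,\mathcal G_{ii}+O(W^4).\tag{13}$$

For small $W$, the bound $1/2m$ thus improves itself to $CW^2$. It holds at large $\mathrm{Im}\,z$, so by continuity it holds in the whole upper half-plane. Hölder continuity of $g_K$ then gives, uniformly in $z$,

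$$\Sigma_K(z)=v\,g(z)+O(W^3).\tag{14}$$

As a function of the numbers $\mathcal G_K$, the expression in Eq. (13) is analytic and $O(W^2)$ for $|\mathcal G_K|\le4m$. It is real for real arguments. Cauchy's estimate gives $|\mathrm{Im}\,\Sigma_K|\le CW^2\max_{K'}|\mathrm{Im}\,\mathcal G_{K'}|$. Inserting $\mathcal G=G/(1+G\Sigma)$ and absorbing the term in $\mathrm{Im}\,\Sigma$ yields

$$\max_K|\mathrm{Im}\,\Sigma_K|\le CW^2\max_K|\mathrm{Im}\,G_K|.\tag{15}$$

*No clipping.* Let $\chi_K$ be a normalized cluster plane wave. Then

$$G(1)\chi_K=\mathcal G_K(1-\mathcal GV)^{-1}\chi_K .$$

In the maximum norm, $\|\mathcal GV\|\le q\equiv2m\sqrt N\,W$. All components of $\chi_K$ have the same modulus. Each component of $G(1)\chi_K$ therefore has modulus $|\mathcal G_K|N^{-1/2}$ times a factor in $[1-p,1+p]$, where $p=q/(1-q)$.

Now $\pi\rho_i(1)=\sum_K\Delta_K|(G(1)\chi_K)_i|^2$. For every configuration and for small $W$ it follows that

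$$x_i(1)=\frac{\rho_i(1)}{\langle\rho_i(1)\rangle}\le\Big(\frac{1+p}{1-p}\Big)^2\le\kappa .$$

Hence $F(1)=\langle x_i(1)\rangle=1$, and $Z=1$ wherever $\rho>0$.

*Position of the edge.* We treat the lower edge, the upper one being analogous. Put $\omega_0=-6t-vG_W$ and $\zeta_K=\omega+i\eta-\Sigma_K$.

Suppose $\omega\le\omega_0-C_1W^3$, with $C_1$ large. Here $-\mathrm{Re}\,g\le G_W$, so Eq. (14) gives $\mathrm{Re}\,\zeta_K\le-6t-W^3$. By (a) and Cauchy's estimate,

$$|\mathrm{Im}\,G_K|\le\mathrm{Im}\,\zeta_K\,|g_K'(\mathrm{Re}\,\zeta_K)|\le CW^{-3/2}\,\mathrm{Im}\,\zeta_K .$$

Combining this with Eq. (15), the quantity $h=\max_K|\mathrm{Im}\,G_K|$ satisfies

$$h\le CW^{-3/2}\eta+CW^{1/2}h .$$

For small $W$, $h\to0$ as $\eta\to0$. Thus $\rho=0$.

Suppose instead that $\omega_0+C_1W^3\le\omega\le\omega_0+W^2$. Then $g(\omega)=-G_W+O(W)$. By Eq. (14), $\mathrm{Re}\,\zeta_0$ lies strictly inside the energy interval of the cell $K=0$. Fact (a) gives $\rho>0$. This proves Eq. (4). ∎

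### III. Critical Exponent

*Proof of Theorem 3.* Take a sequence of points with $\Lambda>1$ converging to $(\omega_c,W_c)$. By Eqs. (10) and (11), $\phi(x_i)$ is uniformly integrable, so $F(Z)$ converges for each fixed $Z$. The limiting function is below $1$ for every $Z>0$. The roots $Z$ therefore tend to zero. Since $F(0)-F(Z)=\Lambda-1$ at a root, it suffices to prove

$$Z^{2s-1}[F(0)-F(Z)]\to B .$$

*Domination.* The function $\phi(x)/x$ is nonincreasing. Together with Eq. (11), this gives

$$0\le\phi(x_i(0))-\phi(x_i(Z))\le C\,d^{-2s}\min\{1,Z^2/d^2\}.$$

Use the coordinates of (c), and fix $V'$. Divide the $U$ integral according to the nearest eigenvalue $e'_n$ of $A-V'$. In each piece substitute $U=e'_n+Zw$, so that $d=Z|w|$.

After multiplication by $Z^{2s-1}$, the integrand in $w$ is bounded by $C|w|^{-2s}\min\{1,w^{-2}\}$. This bound is integrable and independent of $V'$. We may therefore take the limit at fixed $V'$ and $w$.

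*Exceptional configurations.* At the limiting parameters, $A-V'$ has simple eigenvalues for almost every $V'$, because its discriminant is a nonzero polynomial.

We also need that, for almost every $V'$, no eigenvalue is an endpoint of $I(V')$. Such a coincidence means $\det(A-V)=0$ on a face $V_j=\pm W$ of the box. On that face, the coefficient of $\prod_{k\ne j}V_k$ in the determinant is $A_{jj}\mp W$, up to sign. If it vanishes, the coefficient of $\prod_{k\ne j,l}V_k$ is $A_{jl}^2$, up to sign. By translation invariance, all these coefficients vanish only if $A=\pm W\mathbb 1$, which the hypothesis excludes. The zero set on each face thus has measure zero.

*The limit.* Put $\delta_n=\psi_n^T\Delta\psi_n>0$. For a simple eigenvalue and $w\neq0$, the Schur complement with respect to $\psi_n$ gives

$$Z\,G(Z)\to\frac{\psi_n\psi_n^T}{-w+i\delta_n},\qquad Z\,G(0)\to-\frac{\psi_n\psi_n^T}{w}.$$

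Also $Z^{2s}\phi(y/Z^2)\to\kappa^{1-s}y^s$, locally uniformly in $y\ge0$. Each eigenvalue inside $I(V')$ therefore contributes

$$\kappa^{1-s}\Big(\frac{\psi_n(i)^2\delta_n}{\pi\rho}\Big)^s\int\Big[\frac1{|w|^{2s}}-\frac1{(w^2+\delta_n^2)^s}\Big]dw=\frac{c_s\kappa^{1-s}}{(\pi\rho)^s}\,|\psi_n(i)|^{2s}\,\delta_n^{1-s}.$$

Eigenvalues outside $I(V')$ contribute nothing. Integration over $V'$ gives Eq. (5).

*Positivity.* By hypothesis, for some $K$ the configuration $V=A_K\mathbb 1$ lies inside the box, and it makes $A-V$ singular. So for all $V'$ near zero, an eigenvalue lies inside $I(V')$. Translation invariance lets us average Eq. (5) over $i$, and $\sum_i|\psi_n(i)|^{2s}\ge1$. Hence $B>0$.

*The TDOS.* We have $\rho_{typ}=Z\rho\exp\langle\ln x_i(Z)\rangle$. Near the limit point, $c\le x_i(Z)\le Cd^{-2}$. By Eq. (10), $\langle\ln x_i(Z)\rangle$ converges to a finite limit. ∎

### IV. Critical Parameters for a Single Site

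At $\omega=0$, symmetry gives $A=0$. The impurity problem gives $\pi\rho=(\arctan y)/W$, with $y=W/\Delta$. Thus $x(0)=W^2/(u^2V^2)$. For $u\ge\kappa^{-1/2}$,

$$\Lambda=\int_0^1\phi\Big(\frac1{u^2w^2}\Big)dw=\frac{(1+\beta)\sqrt\kappa}{u}-\frac1{u^2},$$

while $\Lambda>1$ for smaller $u$. This proves Eq. (6). For $\kappa=2$ and $\beta=5/3$ we find $u=3.4842$ and $y=8.362$.

Set $t=1$ and $\Sigma=-i\xi$. The lattice condition is $\pi\rho=1/(\xi+\Delta)$. The moments $6,\ 90,\ 1860,\ 44730$ of the cubic-lattice DOS give the continued fraction

$$\Delta=\frac6{\xi+\ell_2},\qquad\ell_2=\frac9{\xi+\ell_3},\qquad\ell_3=\frac{85/9}{\xi+\ell_4},\qquad\ell_4=\frac{77/9}{\xi+\ell_5}.$$

The remainder obeys $0\le\ell_5\le36/\xi$, since the half-bandwidth is $6$.

Equating the two expressions for $\pi\rho$ gives $\xi/\Delta=y/\arctan y-1=4.760$, or

$$\xi(\xi+\ell_2)=28.56 .$$

For $4.6\le\xi\le4.75$, the continued fraction gives $1.376<\ell_2<1.494$. The root therefore satisfies $4.649<\xi<4.701$. Then $W_c=y\Delta$ lies between $8.16\,t$ and $8.26\,t$, which is the range quoted in the main text.

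It remains to check that the crossing is linear. With $n(\epsilon)$ the bare DOS, the two conditions can be written as

$$\frac{\arctan y}{y}=\int\frac{\epsilon^2\,n(\epsilon)\,d\epsilon}{\xi^2+\epsilon^2},\qquad W=(\xi+\Delta)\arctan y .$$

The first gives $dy/d\xi>0$, which also shows that the root is unique. Near the root $|d\Delta/d\xi|\le6/\xi^2<1$, so the second gives $dW/d\xi>0$. Since $d\Lambda/du<0$ there, $d\Lambda/dW<0$.

### V. The TMDCA Near Its Threshold

*Proof of Proposition 4.* In this note $\Gamma$ and $\Delta$ refer to the TMDCA medium, and $G=(R^{-1}-\Gamma)^{-1}$. By (a), $\|\Gamma\|\le C\lambda$ and

$$\Delta_K=\pi\sigma_K^2\,\rho_{typ}(K)\,[1+O(\lambda)].$$

The second factor in Eq. (7) is the average of

$$Q_K=\frac{(G^\dagger\Delta G)_{KK}}{N^{-1}\mathrm{tr}\,G^\dagger\Delta G}\in[0,N].$$

This average is continuous in $\Gamma$, in $W$ and in the direction of $\Delta\ge0$. It is positive by the rational-function argument in (b). By compactness it is bounded below. All the $\Delta_K$ of a solution are therefore comparable.

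Use the norm $\|f\|_\Delta=\|\Delta^{1/2}f\|$. The identities $G-R=G\Gamma R=R\Gamma G$ imply, for any vector $f\ne0$,

$$\Big|\ln\frac{\|Gf\|_\Delta}{\|Rf\|_\Delta}\Big|\le\ell\equiv\ln\big[1+C\lambda(\|G\|+\|R\|)\big].$$

Equation (10) gives $\langle\ell\rangle\le C\lambda\ln(1/\lambda)$.

Replacing $G$ by $R$ changes $\ln(G^\dagger\Delta G)_{ii}$ by at most $2\ell$, and changes $Q_K$ by at most $4N\ell$. Hence

$$\Delta_K=\Phi_W(\Delta)_K\,[1+O(\lambda\ln(1/\lambda))],$$

which proves the proposition. ∎

### VI. The TMDCA at Weak Disorder

This note is a formal expansion to order $v=W^2/3$. None of the theorems depends on it. Define

$$\alpha_j=\frac{\mathrm{Im}\,\mathcal G_{0j}^2}{\mathrm{Im}\,\mathcal G_{00}},\qquad\bar a=\sum_j\alpha_j,\qquad a_K=2\,\mathrm{Re}\,\mathcal G_K,\qquad\bar V=\frac1N\sum_jV_j .$$

To first order in $V$, the relative fluctuation of the local DOS at site $0$ is $\sum_j\alpha_jV_j$. That of its cluster average is $\bar a\bar V$, and that of $\rho(K,V)$ is $a_K\bar V$. Expanding Eq. (7) gives

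$$\rho_{typ}(K)=\langle\rho(K,V)\rangle\,(1-vh_K),\qquad h_K=\frac12\sum_j\alpha_j^2+\frac{\bar a(a_K-\bar a)}N .$$

To this order, $h_K$ is evaluated with $\mathcal G_K=g_K$. Taking the Hilbert transform and using $\Sigma_K=\mathcal G_K^{-1}-G_{typ}(K)^{-1}$, we obtain

$$\Sigma_K(z)=v\Big[g(z)-\frac1{g_K(z)^2}\int\frac{h_K(\omega)\,n_K(\omega)}{z-\omega}\,d\omega\Big],$$

where $n_K$ is the bare cell DOS. The lower edge satisfies $\omega_c=-6t+\Sigma_0(-6t)$. This is Eq. (8), with

$$D_L=\frac1{g_0(-6t)^2}\int\frac{h_0(\omega)\,n_0(\omega)}{\omega+6t}\,d\omega .$$

For $L=1$, $h_0=2(\mathrm{Re}\,g)^2$, so $D_1>0$.

For large $L$, the cell $K=0$ spans energies of order $t/L^2$. In that window $g_K\sim L^2/t$ for the cells near $K=0$. Wherever only the cell $K=0$ has states,

$$h_0=\frac2N\sum_K(\mathrm{Re}\,g_K)^2\sim\frac L{t^2},$$

and $h_0$ is at most of this order in the rest of the window. Since $D_L$ is a weighted mean of $h_0$ divided by $|g_0(-6t)|\sim L^2/t$, power counting gives $D_L\sim1/(tL)$.
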